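\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Small Correlation Time Limit of Rough Incompressible Flows and Richardson's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider transport by an incompressible Gaussian velocity field that has no spatial smoothness and whose modes are Ornstein-Uhlenbeck processes. We prove that, as the correlation times go to zero, a passive scalar converges to the solution of Kraichnan's model. No condition relates the correlation times to the ultraviolet cutoff or to the molecular diffusivity. For self-similar ensembles we prove Richardson's law of pair dispersion: an invariance principle when the correlation time is short compared with the turnover time, and the time-averaged growth $t^{3+o(1)}$ for Kolmogorov scaling. The main tools are an integration by parts used by Hottovy, McDaniel and Wehr and a forward-backward martingale inequality.
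\end{abstract}

\section{Introduction}

Kraichnan's model \cite{kraichnan} describes turbulent transport by a Gaussian velocity field that is white in time and only H\"older continuous in space. Because of this roughness, trajectories are not unique and a scalar loses variance even without molecular diffusion \cite{lejan}. Real flows have a positive correlation time, and the use of white noise is justified by the Wong-Zakai principle \cite{wong}. The known theorems of this type, however, differentiate the velocity. They apply to smooth fields \cite{brzezniak}, or to rough fields whose small scales are removed by a cutoff tied to the correlation time \cite{fannjiang03,fannjiang04}. To our knowledge it has remained open whether the rough model is the limit of its colored counterpart. So have the predictions of Chaves et al.\ \cite{chaves} for pair dispersion in time-correlated ensembles.

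In this article we settle the first question for incompressible Ornstein-Uhlenbeck flows and prove the predictions in the regime of rapid decorrelation. We start from the method of Hottovy, McDaniel and Wehr \cite{hmw} for delay equations. They solve the equation of the noise for the noise itself, integrate by parts, and replace the resulting product of two noises by its mean, which produces the noise-induced drift. We perform this step on the large scales only. The small scales, and the fluctuations of the product, are controlled by reversing time.

We consider velocity fields
\begin{equation}\label{u}
u(t,x)=\sum_j\sigma_j(x)\,y_j(t),\qquad \tau_j\,dy_j=-y_j\,dt+dW_j ,
\end{equation}
in dimension $d\ge2$. The $\sigma_j$ are divergence free, the $W_j$ are independent Wiener processes, and $y_j$ is stationary with correlation time $\tau_j>0$.

The first theorem concerns a passive scalar on $\T^d=\R^d/2\pi\Z^d$, with normalized Lebesgue measure:
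\begin{equation}\label{scalar}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad \theta_0\in L^2(\T^d).
\end{equation}
Let $k_m\in\Z^d$ and $e_m\in\mathbb C^d$ satisfy $e_m\cdot k_m=0$ and $\sum_m|e_m|^2<\infty$. The modes $\sigma_j$, for $j=(m,1)$ and $j=(m,2)$, are the real and imaginary parts of $e_me^{ik_m\cdot x}$. Then $a=\sum_j\sigma_j\otimes\sigma_j$ is a constant matrix. Kraichnan's spectrum is $|e_m|^2\asymp|k_m|^{-d-\xi}$ with $0<\xi<2$, but we assume only summability. The white noise model is
\begin{equation}\label{limit}
d\theta+\sum_j\sigma_j\cdot\nabla\theta\,dW_j=\tfrac12\,a:\nabla^2\theta\,dt .
\end{equation}
By a solution we mean an adapted, weakly continuous process with $\|\theta_t\|_{L^2}\le\|\theta_0\|_{L^2}$ that satisfies \eqref{limit} when tested against trigonometric polynomials. There is exactly one; this is known \cite{lejan,galeati} and also follows from the proof below.

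\begin{theorem}\label{thm1}
For each $n$, let $\theta^n$ solve \eqref{scalar} with diffusivity $\kappa_n\ge0$, correlation times $\tau_j^n$, and amplitudes $e_m^n$, where $e^n_m\cdot k_m=0$ and finitely many $e^n_m$ are nonzero. Suppose that
\[
\sum_m|e_m^n-e_m|^2\to0,\qquad \kappa_n\to0,\qquad \tau_j^n\to0\ \text{ for each } j .
\]
Let $\theta$ solve \eqref{limit}. Then for all $T,s>0$,
\[
\lim_{n\to\infty}E\Big[\sup_{0\le t\le T}\|\theta^n_t-\theta_t\|_{H^{-s}}^2\Big]=0 .
\]
\end{theorem}

The three limits are unrelated. By a diagonal argument and lower semicontinuity, the conclusion therefore holds for any weak limit obtained by removing the cutoff and the diffusivity \emph{before} the correlation times go to zero.

The second theorem concerns the separation $\rho_t\in\R^d$ of two particles, in the quasi-Lagrangian model of \cite{chaves,fannjiang03}. There the velocity is prescribed relative to the first particle, so that $u(t,0)=0$ and
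\begin{equation}\label{rho}
\dot\rho_t=u(t,\rho_t).
\end{equation}
Fix $\tau_0>0$, $\alpha>0$ and $\beta\ge0$ with $\xi:=2(\alpha+\beta)<2$. Given a box size $L$ and a cutoff $\Lambda$, take all $k\in L^{-1}\Z^d$ with $0<|k|\le\Lambda$. For each $e$ in an orthonormal basis of $k^\perp$, include the two modes
\begin{equation}\label{modes}
\sqrt{q_k}\,e\,(\cos k\cdot x-1),\qquad \sqrt{q_k}\,e\,\sin k\cdot x,\qquad q_k=L^{-d}|k|^{-d-\xi},
\end{equation}
with correlation time $\tau_0|k|^{-2\beta}$. At distance $r$, velocity differences are of order $r^\alpha$, their correlation time is of order $r^{2\beta}$, and the turnover time is of order $r^{1-\alpha}$. The two times scale alike when $\alpha+2\beta=1$. This line contains Kolmogorov's values $\alpha=\beta=1/3$.

With $P_k$ the orthogonal projection onto $k^\perp$, let
\[
a_*(x)=\int 2(1-\cos k\cdot x)P_k\frac{dk}{|k|^{d+\xi}}
=D|x|^\xi\Big[I+\frac{\xi}{d-1}P_x\Big],\qquad D>0 .
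\]
The \emph{Richardson diffusion} is the continuous solution of the martingale problem for $\mathcal G=\frac12a_*:\nabla^2$ that spends zero time at the origin (see Lemma~\ref{lem:unique}). Started at the origin, it has at time $t$ a density proportional to
\begin{equation}\label{density}
\exp\Big(-\frac{2|x|^{2-\xi}}{D(2-\xi)^2\,t}\Big).
\end{equation}

\begin{theorem}\label{thm2}
Put $\lambda=\mu^{2-\xi}$ and $\rho^\mu_t=\rho_{\lambda t}/\mu$. Let $L$ and $\Lambda$ depend on $\mu$ in any way such that $L/\mu\to\infty$. Let $\pi$ be a bounded, compactly supported probability density, and let $\rho_0$ be independent of the noise.
\begin{enumerate}
\item[(a)] Suppose $\alpha+2\beta<1$, $\Lambda\ge1$, and $\rho_0$ has density $\pi$. As $\mu\to\infty$, $\rho^\mu$ converges in law in $C([0,\infty),\R^d)$ to the Richardson diffusion started at the origin. For each $t$, all moments of $\rho^\mu_t$ converge.
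\item[(b)] Suppose $\alpha+2\beta=1$, $\Lambda\ge1$, and $\rho_0$ has density $\pi$. As $\mu\to\infty$, for every $\delta>0$,
\[
\frac1\lambda\int_0^\lambda P\big[\mu^{1-\delta}\le|\rho_t|\le\mu^{1+\delta}\big]dt\to1,
\qquad
\frac1\lambda\int_0^\lambda E|\rho_t|^2\,dt=\lambda^{\frac2{2-\xi}+o(1)} .
\]
\item[(c)] Suppose $\alpha+2\beta>1$, $\Lambda\mu\to\infty$, and $\rho_0/\mu$ has density $\pi$. As $\mu\to0$, $\rho^\mu$ converges in law to the Richardson diffusion with initial density $\pi$.
\end{enumerate}
\end{theorem}

Again by a diagonal argument, the theorem applies to every limit in law of $\rho$ as $L\to\infty$, with $\Lambda$ fixed or tending to infinity. Parts (a) and (b) are thus long-time results for a single ensemble, with no small parameter. For $\alpha=\beta=1/3$, part (b) gives Richardson's exponent $2/(2-\xi)=3$ \cite{richardson}, for every $\tau_0$.

The paper is organized as follows. Section~\ref{sec:noise} describes the noise and shows that it cannot be replaced by a smoother one in the main estimate. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs of the two theorems. Section~\ref{sec:discussion} compares the results with earlier work, and Section~\ref{sec:conclusion} concludes.

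\section{Colored noise process}\label{sec:noise}

We take the $W_j$ to be two-sided and set $y_j(t)=\tau_j^{-1}\int_{-\infty}^te^{-(t-s)/\tau_j}dW_j(s)$. In this way noises with different correlation times are defined on one probability space. The variance of $y_j$ is $1/(2\tau_j)$. For finitely many modes, $y=(y_j)$ is a diffusion with a Gaussian invariant measure $\gamma$. We write
\[
\mathcal S=\sum_j\Big(\frac1{2\tau_j^2}\partial_{y_j}^2-\frac{y_j}{\tau_j}\partial_{y_j}\Big),
\qquad
\Gamma(g)=\sum_j\tau_j^{-2}|\partial_{y_j}g|^2 .
\]
The operator $\mathcal S$ is the generator, and $\int\Gamma(g)\,d\gamma=-2\int g\,\mathcal Sg\,d\gamma$. We use two properties of $y$: it satisfies $y_j\,dt=dW_j-\tau_j\,dy_j$, and its time reversal is a diffusion with the same generator.

For Ornstein-Uhlenbeck noise, inequality \eqref{linear} below shows that a uniformly distributed particle satisfies $E|X_1-X_0|^2\le C\sum_j\|\sigma_j\|_{L^2}^2$. The bound involves no derivatives of the modes. One might expect smoother noise to behave at least as well, but it does not.

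\begin{proposition}\label{prop}
Let $\varphi\in C_c^\infty(\R)$ have integral one. Let $\zeta_i=\varphi*\dot W_i$ and $y_i^\epsilon(t)=\epsilon^{-1}\zeta_i(t/\epsilon^2)$ for $i=1,2,3$. There are smooth divergence-free fields $\sigma_i^\epsilon$ on $\T^4$, tending to zero in $C^\vartheta$ for every $\vartheta<1/24$, with the following property. If $\dot X=\sum_i\sigma^\epsilon_i(X)y_i^\epsilon$ and $X_0$ is uniform and independent of the noise, then the displacement, lifted to $\R^4$, satisfies
\[
\inf_{M>0}\ \liminf_{\epsilon\to0}P\big[|X_1-X_0|>M\big]>0 .
\]
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\mathbf e_i$ be the coordinate vectors of $\R^3$. Extend $b_i(Y)=\chi(|Y|)(\mathbf e_i\times Y,\,Y_i)\in\R^4$ periodically from $[-\pi,\pi]^3$. For $(z,w)\in\T^3\times\T$ put $\sigma_i^\epsilon(z,w)=\sqrt\epsilon\,b_i(Nz)$, where $N=\lceil\epsilon^{-12}\rceil$. These fields have the stated properties.

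Let $Y=Nz$ modulo $2\pi$. The event $|Y_0|\le1$ has a fixed positive probability. On this event, in the time variable $s=t/\epsilon^2$,
\[
Y'=\Omega\,\zeta\times Y,\qquad w'=\epsilon^{3/2}\zeta\cdot Y,\qquad \Omega=\epsilon^{3/2}N .
\]
With probability tending to one, $|\zeta'|+|\zeta''|\le\epsilon^{-1/2}$ and $|\zeta|\ge\epsilon^2$ on $[0,\epsilon^{-2}]$. For the last bound, use $P[|\zeta_s|\le2\epsilon^2]\le C\epsilon^6$ on a grid of mesh $\epsilon^{5/2}$.

Put $I=Y\cdot\zeta/|\zeta|$ and $V=\zeta\times\zeta'/|\zeta|^3$. Then $I'=\Omega^{-1}V\cdot Y'$ and $|V|+|V'|\le C\epsilon^{-7}$. Integration by parts gives $|I_s-I_0|\le C\epsilon^{-9}/\Omega\to0$ on $[0,\epsilon^{-2}]$. Since $w'=\epsilon^{3/2}|\zeta|I$, the ergodic theorem shows that the increment of $w$ is $\epsilon^{-1/2}(I_0E|\zeta_0|+o(1))$ in probability. The law of $I_0$ does not depend on $\epsilon$ and has no atom at zero.
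\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

Section~\ref{sec:ineq} gives the inequality on which both theorems rest. In Section~\ref{sec:derive} we integrate by parts and bound the remainder. In Section~\ref{sec:conv} we pass to the limit.

In the first two subsections the space is $\T^d$ or $\R^d$. There are finitely many modes, which are smooth, divergence free and bounded with all their derivatives. We write $A_j=\sigma_j\cdot\nabla$, and $X_t=X_t(x)$ is the flow of $u$. For a function $Y$ of the starting point and the noise, put
\[
\|Y\|_p=\Big(\int E|Y|^p\,dx\Big)^{1/p} .
\]
For every realization of the noise, the flow preserves Lebesgue measure. Hence $(X_t,y_t)$ is stationary under $dx\otimes P$, with distribution $dx\otimes\gamma$. Throughout, $p\ge2$ and $C_p$ depends only on $p$.

\subsection{An inequality for time integrals}\label{sec:ineq}

The following estimate goes back to \cite{kipnis,lyons}; see \cite{klo} for the nonreversible case and \cite{gubinelli} for higher moments. We include the short proof.

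\begin{lemma}\label{lem:fb}
Let $g(x,y)$ be a polynomial in $y$ with coefficients in $C_c^\infty$. Then
\[
\Big\|\int_s^t\mathcal Sg(X_r,y_r)\,dr\Big\|_p\le C_p\sqrt{t-s}\,\big\|\Gamma(g)^{1/2}\big\|_{L^p(dx\otimes\gamma)} .
\]
\end{lemma}

\begin{proof}
By stationarity take $s=0$, and write $g_r=g(X_r,y_r)$. By It\^o's formula,
\[
M=g_t-g_0-\int_0^t(\mathcal Sg+u\cdot\nabla g)\,dr
\]
is the value at time $t$ of a martingale with quadratic variation $\int_0^t\Gamma(g)\,dr$. Apply the Burkholder-Davis-Gundy inequality for each $x$, then Minkowski's inequality and stationarity. This bounds $\|M\|_p$ by the right-hand side of the lemma.

Under $dx\otimes P$, the pair $(X_t,y_{t-\cdot})$ has the same distribution as $(X_0,y_\cdot)$, because $y$ is reversible and the flow preserves volume. Moreover $r\mapsto X_{t-r}$ solves the equation with modes $-\sigma_j$ and noise $y_{t-r}$. Therefore
\[
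\tilde M=g_0-g_t-\int_0^t(\mathcal Sg-u\cdot\nabla g)\,dr
\]
obeys the same bound. Finally, $M+\tilde M=-2\int_0^t\mathcal Sg\,dr$.
\end{proof}

The transport term, which contains the derivatives of $g$ in $x$, has cancelled. Taking $g=\sum_j\tau_j\psi_j(x)y_j$ gives
\begin{equation}\label{linear}
\Big\|\int_s^t\sum_j\psi_j(X_r)\,y_j(r)\,dr\Big\|_p\le C_p\sqrt{t-s}\,\Big\|\Big(\sum_j\psi_j^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
With $\psi_j=A_j\phi$, the integral on the left equals $\phi(X_t)-\phi(X_s)$.

\subsection{Derivation of the limiting equation}\label{sec:derive}

\begin{lemma}\label{lem:main}
Let $J$ be any set of modes and let $\phi\in C_c^\infty$. Define $R$ by
\begin{equation}\label{expansion}
\phi(X_t)-\phi(X_s)=\sum_{j\in J}\int_s^tA_j\phi(X_r)\,dW_j+\frac12\sum_{j\in J}\int_s^tA_j^2\phi(X_r)\,dr+R .
\end{equation}
Then
\[
\|R\|_p\le C_p\Big(\sqrt{t-s}\,\big\|(G_1+G_2)^{1/2}\big\|_{L^p}+\big\|G_3^{1/2}\big\|_{L^p}\Big),
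\]
where, with $i$ ranging over all modes,
\[
G_1=\sum_{j\notin J}|A_j\phi|^2,\qquad
G_2=\sum_{j\in J}\tau_j\sum_i|A_iA_j\phi|^2,\qquad
G_3=\sum_{j\in J}\tau_j|A_j\phi|^2 .
\]
\end{lemma}

\begin{proof}
Put $\psi_j=A_j\phi$, so that $d\phi(X)=\sum_j\psi_j(X)y_j\,dt$. By \eqref{linear}, the modes outside $J$ give the term with $G_1$. For $j\in J$ we substitute $y_j\,dt=dW_j-\tau_j\,dy_j$ and integrate by parts, as in \cite{hmw}:
\[
\psi_jy_j\,dt=\psi_j\,dW_j-d(\tau_j\psi_jy_j)+\sum_i\tau_jy_iy_j\,A_i\psi_j\,dt .
\]
For fixed $x$, the sum $\sum_{j\in J}\tau_j\psi_jy_j$ is Gaussian with variance $G_3/2$. By stationarity, the boundary terms therefore give the term with $G_3$.

The mean of $\tau_jy_iy_j$ is $\delta_{ij}/2$, which produces the drift in \eqref{expansion}. What remains is the time integral of
\[
F=\sum_{i,j}b_{ij}(z_iz_j-\delta_{ij}),\qquad z_j=\sqrt{2\tau_j}\,y_j,\qquad
b_{ij}=\tfrac12\sqrt{\tau_j/\tau_i}\;A_i\psi_j\,1_{\{j\in J\}} .
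\]
Let $\omega_{ij}=(\tau_i^{-1}+\tau_j^{-1})^{-1}$, so that $\omega_{ij}\le\tau_i$. The function $g=\sum\omega_{ij}b_{ij}(z_iz_j-\delta_{ij})$ solves $-\mathcal Sg=F$. By Wick's formula and the symmetry of $\omega$,
\[
\int\Gamma(g)\,d\gamma=2\int Fg\,d\gamma=2\sum_{i,j}\omega_{ij}b_{ij}(b_{ij}+b_{ji})\le4\sum_{i,j}\tau_ib_{ij}^2=G_2 .
\]
For fixed $x$, $\Gamma(g)$ is a sum of squares of centered Gaussian variables. Minkowski's inequality then gives $\int\Gamma(g)^{p/2}d\gamma\le C_pG_2^{p/2}$. Lemma~\ref{lem:fb} completes the proof.
\end{proof}

Each mode in Theorems~\ref{thm1} and~\ref{thm2} depends only on $k\cdot x$ and is orthogonal to $k$. Hence $A_j\sigma_j=0$, and the drift in \eqref{expansion} equals $\frac12a_J:\nabla^2\phi$, where $a_J=\sum_{j\in J}\sigma_j\otimes\sigma_j$.

\subsection{Convergence of the scalar}\label{sec:conv}

Suppose first that $\kappa_n=0$. Write $\langle\theta,\phi\rangle=\int\theta\phi\,dx$, $\phi_l=e^{-il\cdot x}$ and $\hat\theta(l)=\langle\theta,\phi_l\rangle$. Then $\|\theta^n_t\|_{L^2}=\|\theta_0\|_{L^2}$ and
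\begin{equation}\label{rep}
\hat\theta^n_t(l)=\int\theta_0(x)\,\phi_l(X^n_t(x))\,dx .
\end{equation}
From here on $A_j$ refers to the limiting modes. Define $r^n_t(l)$ by
\begin{equation}\label{approx}
\hat\theta^n_t(l)=\hat\theta_0(l)+\sum_j\int_0^t\langle\theta^n_s,A_j\phi_l\rangle\,dW_j-\frac{l\cdot al}2\int_0^t\hat\theta^n_s(l)\,ds+r^n_t(l).
\end{equation}

Apply Lemma~\ref{lem:main} to the $n$th flow, with $p=2$ and $J=\{(m,i):m\le M\}$. Multiply \eqref{expansion} by $\theta_0$ and integrate over $x$. For fixed $M$, the functions $G_2$ and $G_3$ tend to zero uniformly, since $\sum_m|e^n_m|^2$ is bounded and $\tau^n_j\to0$ on $J$. Also $G_1\le|l|^2\sum_{m>M}|e^n_m|^2$. Replacing the truncated coefficients by those of \eqref{approx} and using the It\^o isometry, we obtain
\[
\limsup_{n\to\infty}\ \sup_{t\le T}E|r^n_t(l)|^2\le C\sum_{m>M}|e_m|^2 ,
\]
where $C$ does not depend on $M$. The left-hand side is therefore zero.

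Let $w=\theta^n-\theta^{n'}$, where $n,n'\to\infty$, and put $v_t(l)=E|\hat w_t(l)|^2$. A direct computation gives
\[
\sum_{i=1,2}|\langle w,A_{(m,i)}\phi_l\rangle|^2=\tfrac12|e_m\cdot l|^2\big(|\hat w(l-k_m)|^2+|\hat w(l+k_m)|^2\big),
\]
and $l\cdot al=\sum_m|e_m\cdot l|^2$. Apply It\^o's formula to $|\hat w(l)-r^n(l)+r^{n'}(l)|^2$. For each $t$ and $l$ this yields
\begin{equation}\label{spectrum}
v_t(l)=\int_0^t\mathcal Lv_s(l)\,ds+o(1),
\end{equation}
where
\[
\mathcal Lv(l)=\tfrac12\sum_m|e_m\cdot l|^2\big(v(l+k_m)+v(l-k_m)-2v(l)\big).
\]
Since $\sum_lv_t(l)\le4\|\theta_0\|_{L^2}^2$, the error in \eqref{spectrum} is at most $C_l(1+t)$.

Let $\bar v$ be any pointwise subsequential limit of $\int_0^\infty e^{-t}v_t\,dt$. By dominated convergence $\bar v=\mathcal L\bar v$, and by Fatou's lemma $\bar v$ is summable. Hence $\bar v$ attains its maximum, and at that point $\mathcal L\bar v\le0$. So $\bar v=0$.

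Thus $\hat w(l)\to0$ in $L^2(dt\otimes P)$ on bounded time intervals. By \eqref{rep} and \eqref{linear} with $p=4$,
\[
E|\hat\theta^n_t(l)-\hat\theta^n_s(l)|^4\le C_l|t-s|^2 .
\]
Kolmogorov's criterion bounds a H\"older norm of $\hat\theta^n(l)$ in $L^4(P)$, uniformly in $n$. It follows that $E\sup_{t\le T}|\hat w_t(l)|^2\to0$. Since $w$ is bounded in $L^2(\T^d)$, the sequence $\theta^n$ is Cauchy in the norm of the theorem. By \eqref{approx}, its limit solves \eqref{limit}. The same argument with $r=0$, applied to the difference of two solutions, proves uniqueness.

Now let $\kappa_n>0$. Then \eqref{rep} holds with $dX^n=u^n dt+\sqrt{2\kappa_n}\,dB$ and an expectation over the independent Wiener process $B$. Replace $dB$ by $y'dt$, where $y'$ is Ornstein-Uhlenbeck noise driven by $B$ with correlation time $\tau'$. As $\tau'\to0$, $\int_0^ty'=B_t-\tau'(y'_t-y'_0)$ converges to $B_t$ locally uniformly in probability \cite[Lemma 3.2]{hmw}. For fixed $n$ the field $u^n$ is smooth, so the flows converge by Gronwall's inequality. We may therefore choose $\tau'_n\le1/n$ so that the replacement changes the scalar by at most $1/n$ in the norm of the theorem.

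The new velocity has $d$ additional modes, with wave vector zero and amplitude $\sqrt{2\kappa_n}\to0$. The case already proved applies to it. Taking the expectation over $B$ and using Jensen's inequality completes the proof. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof2}

In parts (a) and (b) the particles start at a distance that is negligible on the scale $\mu$. This causes two difficulties. The rescaled initial density is of order $\mu^d$, which we handle by taking $p$ large. Also, the limit could remain at the origin, where $a_*$ vanishes. We exclude this in Section~\ref{sec:origin}.

We write $r=|x|$. Constants do not depend on $\mu$, $L$ or $\Lambda$.

\subsection{The limiting diffusion}

\begin{lemma}\label{lem:unique}
Let $\mathcal R$ be a continuous process in $\R^d\cup\{\infty\}$, starting in $\R^d$, that solves the martingale problem for $\mathcal G$ on $C_c^\infty(\R^d)$ and spends zero time at the origin. Then $\mathcal R$ never reaches $\infty$, and its law is determined by the law of $\mathcal R_0$. If $\mathcal R_0=0$, its density at time $t$ is proportional to \eqref{density}.
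\end{lemma}

\begin{proof}
Away from the origin,
\[
\mathcal G=\frac D2\,r^{1-d}\partial_r\big(r^{d-1+\xi}\partial_r\big)+\frac D2\Big(1+\frac\xi{d-1}\Big)r^{\xi-2}\Delta_{S^{d-1}} .
\]
Stop $\mathcal R$ when it leaves a large ball, and apply It\^o's formula to $f_\delta=(r^2+\delta^2)^{1-\xi/2}$. The functions $\mathcal Gf_\delta$ and $\nabla f_\delta\cdot a_*\nabla f_\delta$ are locally bounded uniformly in $\delta$, and they converge off the origin as $\delta\to0$. Hence $Z=|\mathcal R|^{2-\xi}$ solves
\[
dZ=\tfrac12Dd(2-\xi)\,dt+(2-\xi)\sqrt{DZ}\,dB .
\]
So $Z$ is a multiple of a squared Bessel process of dimension $2d/(2-\xi)>2$. It does not explode and is positive for $t>0$ \cite[Chapter XI]{revuz}.

Off the origin the coefficients are smooth and elliptic, so the martingale problem there is well posed. Its solution is a skew product: after any time $s>0$, the direction is an independent spherical Brownian motion run with a clock proportional to $\int_s^tZ^{-1}$. This proves uniqueness on $\{\mathcal R_0\ne0\}$.

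On $\{\mathcal R_0=0\}$ the clock diverges as $s\to0$. Indeed, $\log Z$ is a Brownian motion with drift run with this clock, and it tends to $-\infty$. The direction at time $t$ is therefore uniform and independent of $Z_t$. This determines the law of $\mathcal R_t$ for every $t>0$, and hence that of the process. The Gamma law of $Z_t$ gives \eqref{density}.
\end{proof}

\subsection{The remainder at large scales}

A shell $b<|k|\le2b$ contains at most $C(bL)^d$ wave vectors. Summing over dyadic shells gives
\begin{equation}\label{size}
\sum_j|\sigma_j(x)|^2\le C\sum_kq_k\min(1,|k|^2r^2)\le Cr^\xi .
\end{equation}
In this subsection and the next we are in case (a) or (b). Since $\pi$ is bounded, $\|Y\|_{L^p(P)}\le C\|Y\|_p$. Thus \eqref{linear} and \eqref{size} give, for $g\in C_c^\infty$ and all $\mu>0$,
\begin{equation}\label{direct}
\|g(\rho^\mu_t)-g(\rho^\mu_s)\|_{L^p(P)}\le C\mu^{d/p}|t-s|^{1/2}.
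\end{equation}
Take $g=1$ on $\{1\le r\le2\}$ and $g=0$ on $\{r\le1/2\}$, and use the scale $m$ in place of $\mu$. For all large $m$,
\begin{equation}\label{tail}
P\big[m\le|\rho_t|\le2m\big]\le Cm^d\,(t/m^{2-\xi})^{p/2}.
\end{equation}

Let $\mu\ge4$, and set
\[
\nu=2(1-\alpha-2\beta)\ge0,\qquad \eta=\tfrac1{12}\min(\xi,2-\xi),\qquad K=\mu^{-\eta} .
\]
Let $J$ consist of the modes with $\mu^{-2}<|k|\le K$.

\begin{lemma}\label{lem:rem}
Let $\phi\in C_c^\infty$ be supported in $\{r\le C_0\mu\}$, and let $0\le s\le t\le\lambda T$. The remainder in \eqref{expansion} satisfies
\[
\|R\|_{L^p(P)}\le C\mu^{d/p}\sqrt{\lambda\log\mu}\;\mathcal N(\phi),
\]
where
\[
\mathcal N(\phi)=\sup_x\big(K^{-\xi/2}+K^{\nu/2}r^{\xi/2}\big)\big(|\nabla\phi|+r|\nabla^2\phi|\big).
\]
\end{lemma}

\begin{proof}
For $r\le C_0\mu$, summing over shells gives
\[
\sum_{j\notin J}|\sigma_j|^2\le C\big(K^{-\xi}+r^2\mu^{-2(2-\xi)}\big)\le C\big(K^{-\xi}+K^\nu r^\xi\big).
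\]
The last step uses $\nu\le2-\xi$. Similarly,
\[
\sum_{j\in J}\tau_j\sup|\nabla\sigma_j|^2\le CL^{-d}\sum_{\mu^{-2}<|k|\le K}|k|^{\nu-d}\le CK^\nu\log\mu .
\]
Since $|\sigma_j(x)|\le r\sup|\nabla\sigma_j|$, this bound and \eqref{size} yield
\[
G_2\le CK^\nu r^\xi\big(|\nabla\phi|+r|\nabla^2\phi|\big)^2\log\mu,
\qquad
G_3\le CK^\nu r^2|\nabla\phi|^2\log\mu .
\]
On the support of $\phi$ we have $r^2\le C\lambda r^\xi$, and the support has volume at most $C\mu^d$. Now apply Lemma~\ref{lem:main}.
\end{proof}

We also need to replace $a_J$ by its isotropic counterpart
\[
\bar a(x)=\int_{\mu^{-2}<|k|\le K}2(1-\cos k\cdot x)P_k\frac{dk}{|k|^{d+\xi}} .
\]
Put $b=\min(K,1/r)$ and $w(r)=r^2b^{2-\xi}$. Then, uniformly for $0<r\le C_0\mu$,
\begin{equation}\label{riemann}
|\bar a(x)|\le Cw(r),\qquad |a_J(x)-\bar a(x)|=o(1)\,w(r)\quad\text{as }\mu\to\infty .
\end{equation}
To see this, substitute $k=bk'$. Then $a_J/w$ is a Riemann sum for $\bar a/w$, over an annulus, with mesh $1/(bL)\le C\mu/L\to0$. The integrands are equicontinuous on compact subsets of $\R^d\setminus\{0\}$. They are bounded by $C\min(1,|k'|^2)|k'|^{-d-\xi}$, so the shells near $0$ and near $\infty$ contribute uniformly little.

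\subsection{The time spent near the origin}\label{sec:origin}

\begin{lemma}\label{lem:occ}
Let $O(\mu,s)=\int_0^TP[|\rho^\mu_t|\le s]\,dt$. In case (a),
\[
\lim_{s\to0}\ \limsup_{\mu\to\infty}O(\mu,s)=0 .
\]
In case (b), $O(\mu,\mu^{-\delta})\to0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
We construct a bounded function whose drift is nearly one close to the origin and nearly zero elsewhere.

The matrix $\bar a$ is isotropic and divergence free. Let $A(r)$ be its radial eigenvalue. Its transverse eigenvalue is then $A+rA'/(d-1)$. Restricting the integral to $b/2<|k|\le b$ shows that $A\ge cw$ for $r\le2\mu$. Together with \eqref{riemann}, this gives $A\asymp w$ and $|rA'|\le CA$ there.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $s\le1/2$, put
\[
h(r)=\frac{r^2}{1+r^2}\,\chi\Big(\frac r{s\mu}\Big),\qquad H(r)=\int_0^rz^{d-1}h(z)\,dz .
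\]
Let $f$ be the radial function that vanishes for $r\ge2\mu$ and satisfies
\[
f'(r)=\frac{H(r)\,\chi(r/\mu)}{r^{d-1}A(r)} .
\]
It is smooth at the origin, because $H/r^{d+2}$ and $A/r^2$ are smooth even functions and the latter is positive. By construction,
\begin{gather*}
\bar a:\nabla^2f=r^{1-d}\big(r^{d-1}Af'\big)'=h+O(s^d),\\
|\nabla f|+r|\nabla^2f|\le\frac{Cr}{w(r)}\min\big(1,\,r^2,\,(s\mu/r)^d\big).
\end{gather*}
In particular $|\nabla^2f|\le C/w$. By \eqref{riemann}, $a_J:\nabla^2f=h+O(s^d)+o(1)$, uniformly in $x$ and $s$.

The bound on the derivatives is at most $CK^{-2}$ for $r\le1/K$. It is at most $Cr^{1-\xi}\min(1,(s\mu/r)^d)$ for $r\ge1/K$. Since $d+\xi>2$, it follows that
\begin{gather*}
\sup|f|\le C\big(K^{-3}+s^{2-\xi}\lambda\big),\\
\mathcal N(f)\le C\big(K^{-3}+K^{-1}\mu^{(1-\xi)_+}+K^{\nu/2}(s\mu)^{1-\xi/2}\big).
\end{gather*}
By the choice of $\eta$, the second line gives $\mathcal N(f)\le C\sqrt\lambda\,(\mu^{-3\eta}+K^{\nu/2}s^{1-\xi/2})$.

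Take expectations in \eqref{expansion} with $\phi=f$ on $[0,\lambda T]$, and divide by $\lambda$. By Lemma~\ref{lem:rem},
\begin{equation}\label{occ}
\int_0^TEh(|\rho_{\lambda t}|)\,dt\le Cs^{2-\xi}+C\mu^{d/p}\sqrt{\log\mu}\,\big(\mu^{-3\eta}+K^{\nu/2}s^{1-\xi/2}\big)+o(1).
\end{equation}
For large $p$ the middle term tends to zero. In case (a) this is because $\nu>0$, and in case (b) it is because $s=\mu^{-\delta}$.

Finally, for any $\epsilon>0$,
\[
1_{\{r\le s\mu\}}\le(1+\epsilon^{-2})\,h(r)+1_{\{r\le\epsilon\}} .
\]
The flow preserves volume, so $P[|\rho_t|\le\epsilon]\le C\epsilon^d$ for all $t$. Insert \eqref{occ}, take the limits in the statement, and then let $\epsilon\to0$.
\end{proof}

\subsection{Completion of the proof}

\emph{Part (a).} Let $g\in C_c^\infty$ and $\phi=g(\cdot/\mu)$. Then
\[
\sqrt\lambda\,\mathcal N(\phi)\le C\big((K\mu)^{-\xi/2}+K^{\nu/2}\big).
\]
By Lemma~\ref{lem:rem}, there is $c>0$ such that the remainder is at most $C\mu^{-c}$ in $L^p(P)$ for all large $p$. By \eqref{size}, in rescaled time the drift in \eqref{expansion} is bounded, and so is the rate of the quadratic variation. Thus, for $s,t\le T$,
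\[
\|g(\rho^\mu_t)-g(\rho^\mu_s)\|_{L^p(P)}\le C\big(|t-s|^{1/2}+\mu^{-c}\big).
\]
We use this bound when $|t-s|\ge\mu^{-2c}$, and \eqref{direct} with $p\ge3d/c$ otherwise. In both cases
\begin{equation}\label{holder}
\|g(\rho^\mu_t)-g(\rho^\mu_s)\|_{L^p(P)}\le C|t-s|^{1/3}.
\end{equation}
By Kolmogorov's criterion, $\rho^\mu$ is tight as a family of continuous processes in $\R^d\cup\{\infty\}$.

By \eqref{riemann}, $\mu^{-\xi}a_J(\mu x)\to a_*(x)$ locally uniformly. Hence \eqref{expansion} shows that every limit point solves the martingale problem for $\mathcal G$. It starts at the origin, and by Lemma~\ref{lem:occ} it spends zero time there. Lemma~\ref{lem:unique} identifies it.

For the moments, apply \eqref{holder} at the scale $m\mu$, with the function $g$ used for \eqref{tail}. This gives
\[
P\big[m\le|\rho^\mu_t|\le2m\big]\le Cm^{-(2-\xi)p/3}
\]
for all large $m$ and $p$. So every power of $|\rho_t^\mu|$ is uniformly integrable.

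\smallskip
\emph{Part (b).} For $t\le\lambda$, $m\ge\mu^{1+\delta}$ and $p$ large, the right-hand side of \eqref{tail} is at most $Cm^{-3}$. Summing over dyadic $m$ gives
\[
\sup_{t\le\lambda}E\big[|\rho_t|^2\,1_{\{|\rho_t|\ge\mu^{1+\delta}\}}\big]\to0 .
\]
This proves both upper bounds. Both lower bounds follow from Lemma~\ref{lem:occ}.

\smallskip
\emph{Part (c).} The process $\rho^\mu$ solves \eqref{rho} with $L$, $\Lambda$ and $\tau_0$ replaced by $L/\mu$, $\Lambda\mu$ and $\tau_0\mu^{2(\alpha+2\beta-1)}$. The last quantity tends to zero, and the initial density is $\pi$. Tightness in $\R^d\cup\{\infty\}$ follows from \eqref{linear} and \eqref{size}.

Apply Lemma~\ref{lem:main} with $p=2$ and $J=\{1/M\le|k|\le M\}$, for fixed $M$. For $\phi\in C_c^\infty$, the functions $G_2$ and $G_3$ tend to zero uniformly. On the support of $\phi$, both $G_1$ and $\limsup_{\mu\to0}|a_J-a_*|$ are at most $C(M^{-\xi}+M^{\xi-2})$. Letting $M\to\infty$ shows that every limit point solves the martingale problem. It spends zero time at the origin, because the density of $\rho^\mu_t$ is bounded by $\sup\pi$. Lemma~\ref{lem:unique} completes the proof. \qed

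\section{Discussion}\label{sec:discussion}

The closest earlier results are those of Fannjiang \cite{fannjiang03,fannjiang04}. He proved convergence in law to Kraichnan's model for scalars and for pair separations in these ensembles. For rough fields, his hypotheses require the ultraviolet cutoff to be removed slowly compared with the correlation time. Theorem~\ref{thm1} removes this restriction, allows any summable spectrum, and gives convergence in mean square. Theorem~\ref{thm2}(a) and (c) establish, for incompressible flow, the scaling limits predicted in \cite{chaves} in the regimes of rapid decorrelation.

The source of the improvement can be seen for Kraichnan's spectrum with a single correlation time $\tau$. The modes with $|k|>K$ have amplitude $\tau^{-1/2}K^{-\xi/2}$, but by \eqref{linear} their effect is only of order $K^{-\xi/2}$. Integration by parts on the other modes costs $\tau^{1/2}K^{1-\xi/2}$. The two errors balance at $K=\tau^{-1/2}$, where the amplitude of the discarded modes is still very large.

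In Theorem~\ref{thm2}(b) there is no separation of time scales, and the remainder is as large as the martingale term. The argument survives because both grow like the square root of time, while the noise-induced drift grows linearly. A pair therefore cannot remain close for long. Richardson dispersion has recently been proved by Fefferman and Mayboroda for a different kinematic model; see the account in \cite{delellis}.

Several ingredients are borrowed. The integration by parts and the averaging of the product of noises follow \cite{hmw}. There the average is controlled by a maximal inequality for stationary sequences, whose role is played here by Lemma~\ref{lem:fb}. The use of incompressibility to make a Markovian environment stationary is standard in the theory of a single tracer \cite{fk,klo}. The closed equation for the energy spectrum in \eqref{spectrum} is a known route to uniqueness for \eqref{limit} \cite{barbato,galeati}.

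The results have limitations. Part (b) gives the exponent after averaging in time, and not Richardson's constant. Theorem~\ref{thm2} concerns the quasi-Lagrangian model, in which sweeping by large eddies is absent. We do not treat compressible flows, active scalars, or the regime of frozen velocities. Proposition~\ref{prop} shows that \eqref{linear} fails for smooth noise. Its example is not spatially homogeneous, so it leaves open whether Theorem~\ref{thm1} holds for such noise.

\section{Conclusion}\label{sec:conclusion}

Kraichnan's model is the small correlation time limit of incompressible Ornstein-Uhlenbeck flows, however rough they are and however they are regularized. The estimate that proves this also controls pair dispersion in a fixed ensemble over long times. It gives Richardson's distribution when $\alpha+2\beta<1$, and Richardson's exponent on the line that contains Kolmogorov scaling.

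\end{document}
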